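\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{On the sharp spatial Markov property of Brownian loop-soups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Brownian soups of oriented loops with intensity $\alpha=1$ and of unoriented loops with intensity $c=1$ are Markovian across an interface of zero thickness. Their traces on the two sides are conditionally independent given the information that they share, and this shared information is exactly the germ $\sigma$-field of the interface. This holds for all Lipschitz sets in the plane and all strictly star-shaped sets in any dimension, and for these sets it fails at every other intensity. A one-sided version holds for all relatively compact open sets, whereas the two-sided version fails for some of them. We also determine, for every finite graph, cut and intensity, whether the occupation field on edges is Markovian.
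\end{abstract}

\maketitle

\section{Introduction}

The representation of fields by gases of Brownian loops and the spatial Markov property both date from the early years of Euclidean field theory \cite{Sy,Ne}. Werner \cite{W} found that the gas of loops, now called the loop-soup \cite{LW,LJ1}, has a Markov property of its own in two cases: oriented loops with intensity $\alpha=1$, and unoriented loops with intensity $c=1$. Given the excursions away from a set $F_2$ that reach a disjoint set $F_1$, the rest of the corresponding loops consists of random bridges, whose law involves only the endpoints of these excursions. On a graph, $F_2$ may be the complement of $F_1$, and this gives the conditional independence of the two sides of a cut. For Brownian loops, $F_1$ and $F_2$ have to be disjoint compact sets \cite[Section 3.4]{W}. The two sides are then separated by a layer of positive thickness, which is crossed only finitely many times.

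In this paper we remove the layer, and we treat all intensities. Let $U$ be a relatively compact open subset of the domain $D\subset\R^d$ of the soup, let $S$ be its boundary and let $V=D\setminus\ol U$. The loops typically make infinitely many excursions on each side of $S$, with endpoints that are dense in $S$, so it is not clear what one should condition on. One candidate is the germ $\sigma$-field of $S$, which consists of the events that can be decided in every neighbourhood of $S$. A priori, it could record how the excursions are glued together along $S$, and so contain information that is visible from neither side. The exact analogue of the discrete statement is to condition only on what is visible from \emph{both} sides. We call this the sharp Markov property. Writing $\theta$ for $\alpha$ in the oriented case and for $c$ in the unoriented case, our results are as follows.

\begin{itemize}
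\item For every $U$ and every $\theta$, the conditional law of the soup outside of $U$ given its trace in $U$ is a limit of explicit bridge measures. When $\theta=1$, this yields a one-sided Markov property with no assumption on $S$ (Theorem \ref{one}).
\item If $U$ is a Lipschitz set in the plane, or is strictly star-shaped in any dimension $d\ge2$, then the trace on either side determines the whole germ $\sigma$-field of $S$, and \emph{the sharp Markov property holds if and only if $\theta=1$}. For $\theta=1$, it also holds for all but countably many of the relatively compact sublevel sets of any continuous function. This is our main result (Theorem \ref{main}).
\item Some assumption on $S$ is necessary: in every dimension $d\ge 2$, there are sets for which the sharp Markov property fails at $\theta=1$ (Proposition \ref{counter}).
\item On a finite graph, the occupation field on edges is Markovian across a cut if and only if $\theta=1$ or no cycle contains an edge on each side of the cut (Theorem \ref{disc}).
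\end{itemize}

We do not obtain a full description of the interfaces for which the sharp property holds. In particular, we cannot decide it for an arbitrary given Jordan curve, or for an arbitrary given smooth hypersurface when $d\ge3$.

Let us say how this relates to earlier work. The discrete Markov property at $\theta=1$ was also derived by Le Jan \cite{LJ2} from the explicit law of the occupation field, and Camia and Lis \cite{CL} studied non-backtracking loops. Li and Zheng \cite{LZ} computed this law on trees for all $\alpha$. Le Jan \cite{LJ3} recently determined the intensities at which occupation fields are reflection positive, which is a different property. In the plane, conditional laws given boundaries of loop-soup clusters are described in \cite{QW,Q,LQW}. Lehmkuehler, Qian and Werner \cite{LQW} show that the excursions away from such a random curve do not determine which of its points are visited by loops, so the information carried by an interface can be delicate. To our knowledge, the Markov property of the Brownian soup across a deterministic interface has not been established before.

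The distinction between germ and sharp Markov properties is classical \cite{Ro,DW}. The proof of the sharp property combines two old ideas: a monotone family of $\sigma$-fields has only countably many jumps, and a boundary can be pushed to one side by a symmetry, as in the usual density proofs for Sobolev spaces.

\section{Background and definitions}

\subsection{Loop measures and loop-soups}

In Sections 2 to 4, $d\ge2$ and $D$ is a connected open subset of $\R^d$ whose Green's function is finite off the diagonal. We write $O\Subset O'$ when $\ol O$ is a compact subset of $O'$.

For an open set $O\subset D$, let $p^O_t$ be the heat kernel of Brownian motion killed on leaving $O$. Let $\mu^{O,t}_{x,y}$ be the measure of mass $p^O_t(x,y)$ on Brownian bridges in $O$ from $x$ to $y$ with duration $t$. The mass of $\mu^O_{x,y}=\int_0^\infty\mu^{O,t}_{x,y}\,dt$ is the Green's function $g_O(x,y)$. The loop measure $\mu_O$ is the image of $T^{-1}\int_O\mu^O_{x,x}\,dx$ on unrooted oriented loops, where $T$ is the duration. If $T_A$ is the time spent in $A\subset O$, rerooting gives
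\begin{equation}\label{root}
T_A\,\mu_O=\int_A\mu^O_{x,x}\,dx
\end{equation}
as measures on unrooted loops.

The oriented soup in $O$ with intensity $\alpha$ is the Poisson process with intensity $\alpha\mu_O$. The unoriented soup with intensity $c$ is obtained by taking $\alpha=c/2$ and forgetting the orientations. We treat both cases together, with $\theta=\alpha$ in the first and $\theta=c$ in the second. The law of the soup in $O$ is $P_O$, and $P=P_D$.

We use the following standard facts \cite{LW,La,LJ1,JL}. The loops of the soup in $D$ that stay in $O$ form a soup in $O$. The loops of diameter greater than $\delta>0$ that meet a compact set $K\subset D$ have finite $\mu_D$-mass, and this mass tends to $0$ as $K$ decreases to a point. Finally, after the usual time-change, dilations (and conformal maps when $d=2$) send the soup in $O$ to the soup in the image of $O$.

\subsection{Traces and germs}

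The \emph{pieces} in $O$ of a loop $\gamma$ are its restrictions to the connected components of $\gamma^{-1}(O)$. A piece is either the whole loop or an excursion in $O$ with both ends on $\partial O$. The \emph{trace} of the soup in $O$ is the point process of all the pieces of all its loops. It does not record which pieces come from the same loop. Let $\F_O$ be the $\sigma$-field generated by this trace and the $P$-null sets, and let $\Pi_O=E[\,\cdot\,|\F_O]$. Clearly $\F_O$ increases with $O$. Moreover,
\begin{equation}\label{cont}
O_n\uparrow O\quad\Longrightarrow\quad \F_O=\bigvee\nolimits_n\F_{O_n}.
\end{equation}
Indeed, only finitely many pieces of diameter greater than $\delta$ meet a given compact set $K\subset O$. For large $n$, each of them contains exactly one piece in $O_n$ that meets $K$, and the latter converges to the former.

For a relatively closed set $K\subset D$, the \emph{germ $\sigma$-field} $\F_{K+}$ is the intersection of the $\F_O$ over all open $O\supset K$. From now on,
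$$U\Subset D\text{ is open and non-empty},\qquad S=\partial U,\qquad V=D\setminus\ol U .$$
We say that the \emph{sharp Markov property} holds for $U$ if $\F_U$ and $\F_V$ are conditionally independent given $\F_U\cap\F_V$. Equivalently, $\Pi_U$ and $\Pi_V$ commute. No smaller conditioning is possible. Indeed, if $\F_U$ and $\F_V$ are conditionally independent given $\G$, then $P(A|\G)=P(A|\G)^2$ for $A\in\F_U\cap\F_V$, so that $A\in\G$ up to a null set.

\subsection{Crossings and bridges}\label{cross}

Let $\Omega\Subset\Omega'\Subset D$ be open sets with smooth boundaries. A \emph{crossing} is a portion $\eta$ of a loop that joins a point $a(\eta)\in\partial\Omega$ and a point $b(\eta)\in\partial\Omega'$, and otherwise stays in the shell $\Omega'\setminus\ol\Omega$. We parametrize it from $a(\eta)$ to $b(\eta)$. In the oriented case, we also give it a sign, which records the direction in which the loop runs through it.

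The soup has finitely many crossings. Deleting them from their loops leaves \emph{outer bridges}, which join the points $b(\eta)$ two by two in $D\setminus\ol\Omega$, and \emph{inner bridges}, which join the points $a(\eta)$ two by two in $\Omega'$. These define two pairings $p$ and $q$ of the crossings. In the oriented case, a pairing is always understood to match opposite signs. Let $\ell(p,q)$ be the number of loops formed by $p$ and $q$. A loop without crossings is called \emph{outer} if it avoids $\ol\Omega$, and \emph{inner} otherwise. Inner loops stay in $\Omega'$.

Let $\xi$ be the Brownian excursion measure of the shell, restricted to paths from $\partial\Omega$ to $\partial\Omega'$. It is finite. Its endpoints have the density $\frac14\partial_{n_a}\partial_{n_b}g_{\Omega'\setminus\ol\Omega}(a,b)$, which is positive when $a$ and $b$ bound the same component of the shell. We recall the last-exit decompositions (see \cite{Ma} for the general theory).
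\begin{itemize}
\item Brownian motion started from $x\in\ol\Omega$ and stopped on $\partial\Omega'$ is distributed as $\beta$ followed by $\eta$, under $\mu^{\Omega'}_{x,a(\eta)}(d\beta)\,\xi(d\eta)$.
\item Brownian motion started from $y\in\partial\Omega'$ and stopped on $\partial\Omega$, on the event that it gets there before leaving $D$, is distributed as $\beta$ followed by the reversal of $\eta$, under $\mu^{D\setminus\ol\Omega}_{y,b(\eta)}(d\beta)\,\xi(d\eta)$.
\end{itemize}

\section{Partial resampling, and a one-sided Markov property}

\subsection{Resampling across a shell at all intensities}

We start with the law of the loops that cross a shell.

\begin{proposition}\label{res}
Label the crossings $\eta_1,\dots,\eta_m$ in uniformly random order, and let $a_i,b_i$ be their endpoints. For every $\theta>0$, the joint law of $m$, the crossings (with their signs), the two pairings and the bridges is
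\begin{equation}\label{law}
\frac1Z\,\frac{\theta^{\ell(p,q)}}{m!}\ \prod_{i=1}^m\xi(d\eta_i)\prod_{\{i,j\}\in p}\mu^{D\setminus\ol\Omega}_{b_i,b_j}\prod_{\{i,j\}\in q}\mu^{\Omega'}_{a_i,a_j},
\end{equation}
where $Z$ is a constant. These data, the inner loops and the outer loops are independent.
\end{proposition}

For $\theta=1$, this is the resampling property of \cite{W}. The factor $\theta^{\ell}$ is the one behind the permanental formulas of \cite{LJ1}, and such decompositions of the loop measure are standard (see for instance \cite{JL}). We include a proof for completeness.

\begin{proof}
Let $\Lambda_n$ be the measure on oriented loops obtained by concatenating $n$ times, in cyclic order, an outward crossing, an outer bridge, an inward crossing and an inner bridge, with the weights $\xi$, $\mu^{D\setminus\ol\Omega}$ and $\mu^{\Omega'}$. We claim that the restriction of $\mu_D$ to loops with $2n$ crossings is $\Lambda_n/n$.

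Use \eqref{root} with $A=\Omega$. Cut the loop rooted at $x\in\Omega$ at its alternate hitting times of $\partial\Omega'$ and $\partial\Omega$, and apply the strong Markov property and the last-exit decompositions. This gives the same product of measures as in $\Lambda_n$, except that the last inner bridge $\beta_n$, from $a$ to $a'$ say, is split at $x$. The integral over $x\in\Omega$ of the concatenation of $\mu^{\Omega'}_{a,x}$ and $\mu^{\Omega'}_{x,a'}$ is $T_\Omega\,\mu^{\Omega'}_{a,a'}$. Hence $T_\Omega\,\mu_D=T_\Omega(\beta_n)\Lambda_n$ on loops with $2n$ crossings. All the time in $\Omega$ is spent by the $n$ inner bridges, so by cyclic symmetry the right-hand side is $T_\Omega\Lambda_n/n$. As $\partial\Omega$ is smooth, $T_\Omega>0$ almost everywhere for both measures, and the claim follows.

On $2n$ labels, exactly $(2n-1)!$ pairs $(p,q)$ form a single loop, and in the oriented case each of them admits two choices of signs. So, leaving out the factor $1/Z$, the part of \eqref{law} with $m=2n$ and $\ell=1$ projects to $\alpha\Lambda_n/n$ in the oriented case and to $c\Lambda_n/(2n)$ in the unoriented case. This is the intensity of the loops with $2n$ crossings. The weight in \eqref{law} is multiplicative over loops, apart from the factor $1/m!$. Distributing the labels among the loops therefore shows that the part with $\ell=k$ projects to $1/k!$ times the $k$-th power of the intensity of loops with crossings. This is the Poisson law. The independence holds because the three classes of loops are disjoint.
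\end{proof}

Let $\I$ be the $\sigma$-field generated by the crossings, $q$, the inner bridges and the inner loops. By Proposition \ref{res}, the rest of the soup is sampled given $\I$ as follows:
\begin{enumerate}
\item Choose $p$ with probability proportional to $\theta^{\ell(p,q)}\prod_{\{i,j\}\in p}g_{D\setminus\ol\Omega}(b_i,b_j)$.
\item Join the paired points by independent bridges in $D\setminus\ol\Omega$, and add an independent soup in $D\setminus\ol\Omega$.
\end{enumerate}
For a function $X$ of the trace in $D\setminus\ol{\Omega'}$, let $BX$ be its expectation under this procedure, so that $BX=E[X|\I]$. It depends only on $q$ and on the finite collection $\Z$ of the points $b_i$ (with their signs). When $\theta=1$, it depends only on $\Z$.

\subsection{Arbitrary open sets}

Choose smooth open sets $\Omega_1\Subset\Omega_1'\Subset\Omega_2\Subset\Omega_2'\Subset\cdots$ with union $U$. Let $\I_n$, $B_n$ and $\Z_n$ be the previous objects for the pair $(\Omega_n,\Omega_n')$, and set $\T=\F_U\cap\F_{(D\setminus U)+}$.

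\begin{theorem}\label{one}
Let $U\Subset D$ be any open set.
\begin{enumerate}
\item[(i)] For every $\theta>0$ and $X\in L^2(\F_{(D\setminus U)+})$, we have $B_nX\to E[X|\F_U]$ in $L^2$.
\item[(ii)] If $\theta=1$, then $\F_U$ and $\F_{(D\setminus U)+}$ are conditionally independent given $\T$. The space $L^2(\T)$ consists exactly of the $L^2$-limits of sequences of the form $f_n(\Z_n)$, and $\T\subset\F_{S+}$. In particular, $\F_U$ and $\F_V$ are conditionally independent given $\F_{S+}$.
\end{enumerate}
\end{theorem}

The description of $L^2(\T)$ says in what sense only the endpoints matter when there are infinitely many of them. The statement is one-sided because $\T$ is read from the inside of $U$, and it need not be contained in $\F_V$.

\begin{proof}
Each inner bridge, together with its two adjacent crossings, lies within a single piece in $U$. The trace in $\Omega_n$ comes from inner bridges and inner loops only. Hence $\F_{\Omega_n}\subset\I_n\subset\F_U$ up to null sets. Since $X$ is a function of the trace in $D\setminus\ol{\Omega_n'}$, we have $B_nX=E[X|\I_n]$, and
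$$\|\Pi_UX-B_nX\|_2\le\|\Pi_UX-\Pi_{\Omega_n}X\|_2 .$$
The right-hand side tends to $0$ by \eqref{cont}. This proves (i).

If $O$ is an open set containing $S$, then $\ol{\Omega'_n}\setminus\Omega_n\subset U\cap O$ for large $n$, so that $\Z_n$ is $\F_{U\cap O}$-measurable. Any limit of variables $f_n(\Z_n)$ is therefore measurable for $\F_U\cap\F_{S+}$, which is contained in $\T$. When $\theta=1$, (i) shows that $\Pi_UX$ is such a limit for every $X\in L^2(\F_{(D\setminus U)+})$. This gives the conditional independence given $\T$. If $X\in L^2(\T)$, then $X=\Pi_UX$ is itself such a limit, which gives the description of $L^2(\T)$ and the inclusion $\T\subset\F_{S+}$. The last assertion follows because $\F_{S+}$ and $\F_V$ are both contained in $\F_{(D\setminus U)+}$, and conditional independence is preserved when part of one side is added to the conditioning.
\end{proof}

\section{The sharp Markov property}

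\subsection{Statement and comments}

We consider two classes of sets $U\Subset D$:
\begin{itemize}
\item[(L)] $d=2$ and $U$ is Lipschitz. That is, near each point of $S$ and in suitable orthonormal coordinates, $U$ is the region below the graph of a Lipschitz function.
\item[(S)] $d\ge2$ and $U$ is strictly star-shaped. That is, $U=\{x_0+ru:|u|=1,\ 0\le r<\rho(u)\}$ for some point $x_0$ and some positive continuous function $\rho$ on the unit sphere.
\end{itemize}
The class (S) contains all convex sets, and also sets with nowhere differentiable boundary.

\begin{theorem}\label{main}
Suppose that $U$ satisfies {\rm(L)} or {\rm(S)}.
\begin{enumerate}
\item[(i)] For every $\theta>0$, we have $\F_{S+}\subset\F_U\cap\F_V$.
\item[(ii)] If $\theta=1$, then $\F_U\cap\F_V=\F_{S+}=\T$, and $\F_U$ and $\F_V$ are conditionally independent given this $\sigma$-field.
\item[(iii)] If $\theta\ne1$, then $\F_U$ and $\F_V$ are not conditionally independent given any sub-$\sigma$-field of $\F_U\cap\F_V$. In particular, both the sharp and the germ Markov properties fail.
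\end{enumerate}
Moreover, if $h:D\to\R$ is continuous, then {\rm(i)} and {\rm(ii)} hold for $U=\{h<r\}$ for all but countably many of the values $r$ such that $U\Subset D$.
\end{theorem}

Thus, at $\theta=1$, the excursions in $U$ and those in $V$ each determine one and the same boundary $\sigma$-field. It is the smallest one that makes the two sides independent, and Theorem \ref{one} describes it in terms of endpoints. The last assertion applies for instance to the $r$-neighbourhoods of an arbitrary compact set.

Part (ii) follows from (i) and Theorem \ref{one}, since these give
$$\F_U\cap\F_V\subset\T\subset\F_{S+}\subset\F_U\cap\F_V .$$
To prove (i), we first observe that it holds for most members of any nested family of interfaces. We then place $S$ in a nested family of conformal copies of itself. The maps involved do not preserve $D$, so we also need to know that the choice of domain does not affect local almost sure statements.

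\subsection{Changing the domain}

\begin{lemma}\label{ac}
Let $O\Subset N\subset D$ be open sets. The law of the trace in $O$ under $P_N$ is absolutely continuous with respect to its law under $P_D$. If the intersection of $N$ with each connected component of $D\setminus\ol O$ is connected, then the two laws are equivalent.
\end{lemma}

\begin{proof}
It suffices to treat oriented loops. Let $\lambda$ be the restriction of $\mu_D$ to the loops that meet $O$ and do not stay in $N$. This measure is finite. The trace in $O$ under $P_D$ is the union of the trace under $P_N$ and the traces of an independent Poisson sample of $\alpha\lambda$. This sample is empty with positive probability, which proves the first claim.

For the second claim, we use a consequence of Mecke's formula \cite[Theorem 4.1]{LP}. If one adds to a Poisson process finitely many independent points whose laws are absolutely continuous with respect to its intensity, then the resulting law is absolutely continuous with respect to the original one. It is therefore enough to show that the trace in $O$ of a single loop under $\lambda$ is absolutely continuous with respect to its trace under $\mu_N$. By \eqref{root}, we need only compare $\mu^{D,T}_{x,x}$ and $\mu^{N,T}_{x,x}$ for fixed $x\in O$ and $T>0$.

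A loop $\gamma$ rooted at $x$ has finitely many excursions away from $\ol O$ that leave $N$. Choosing rational times near the two ends of each of them, we get disjoint intervals $[s_j,t_j]$ during which $\gamma$ avoids $\ol O$, and such that $\gamma$ is in $N$ outside of $\bigcup_j(s_j,t_j)$. There are countably many possible families of intervals, so we may fix one and restrict both measures to the corresponding event. On this event, the trace in $O$ is a function of the part of $\gamma$ outside of $\bigcup_j(s_j,t_j)$. By the Markov property, the measure of this part under $\mu^{D,T}_{x,x}$ has density
$$\prod_j\frac{p^{D\setminus\ol O}_{t_j-s_j}(\gamma(s_j),\gamma(t_j))}{p^{N\setminus\ol O}_{t_j-s_j}(\gamma(s_j),\gamma(t_j))}$$
with respect to its measure under $\mu^{N,T}_{x,x}$. Indeed, when a numerator is positive, the two points lie in $N$ and in the same component of $D\setminus\ol O$. By assumption they then lie in the same component of $N\setminus\ol O$, so the denominator is positive too.
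\end{proof}

\subsection{Sliding the interface}

\begin{lemma}\label{flow}
Under {\rm(L)} or {\rm(S)}, there is a vector field $v$ with flow $(\varphi_t)$ such that $(x,t)\mapsto\varphi_t(x)$ is a homeomorphism from $S\times(-3,3)$ onto an open subset of $D$, which maps $S\times(-3,0)$ into $U$ and $S\times(0,3)$ into $V$. In case {\rm(S)}, the $\varphi_t$ are dilations. In case {\rm(L)}, $v$ is a rational function of the complex variable.
\end{lemma}

\begin{proof}
In case (S), take $v(x)=\eps(x-x_0)$ with $\eps$ small.

In case (L), for $x\in S$, let $\Gamma_x$ be the set of vectors $w$ for which there exists $\delta>0$ with the following property. Whenever $|y-x|<\delta$, $|w'-w|<\delta$ and $0<t<\delta$,
$$y\in\ol V\ \Rightarrow\ y+tw'\in V\qquad\text{and}\qquad y\in\ol U\ \Rightarrow\ y-tw'\in U.$$
The set $\Gamma_x$ is non-empty because $U$ is Lipschitz. It is a cone, and it is stable under addition, as one sees by making the two displacements one after the other. The set $\{(x,w):w\in\Gamma_x\}$ is open in $S\times\R^2$. A partition of unity thus gives a continuous function $w$ on $S$ with $w(x)\in\Gamma_x$ for all $x$, and any function uniformly close to $w$ has the same property.

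The Hartogs--Rosenthal theorem \cite[Chapter II]{Ga} states that every continuous function on a compact planar set of zero area is a uniform limit of rational functions with poles off that set. So there is a rational function $v$ with $v(x)\in\Gamma_x$ for all $x\in S$. By compactness, $\varphi_t(S)\subset V$ and $\varphi_{-t}(S)\subset U$ for all small $t>0$. After multiplying $v$ by a small constant, this holds for $0<t\le6$. By the flow property, $(x,t)\mapsto\varphi_t(x)$ is then injective on $S\times(-3,3)$. It is open by invariance of domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $(\G_t)$ be an increasing family of complete sub-$\sigma$-fields, and let $\G_{t+}=\bigcap_{t'>t}\G_{t'}$. The spaces $L^2(\G_{t+})\ominus L^2(\G_t)$ are mutually orthogonal in the separable space $L^2(P)$. Hence
\begin{equation}\label{jump}
\G_{t+}=\G_t\quad\text{for all but countably many }t.
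\end{equation}

Consider first $U=\{h<r\}$, so that $S\subset\{h=r\}$. Apply \eqref{jump} to the families $\F_{\{h<t\}}$ and $\F_{\{h>-t\}}$. For all but countably many $r$, we get $\F_{S+}\subset\F_{\{h<r\}}=\F_U$ and $\F_{S+}\subset\F_{\{h>r\}}\subset\F_V$.

Assume now (L) or (S). Set $C(a,b)=\{\varphi_t(x):x\in S,\ a<t<b\}$ and $O=C(-1,1)$. We choose an open set $N$ with $O\Subset N\Subset D$, whose closure contains no pole of $v$, and whose intersection with each component of $D\setminus\ol O$ is connected. In case (S), $N=C(-2,2)$ will do. In case (L), the set $C(-2,2)\setminus\ol O$ has finitely many components. We obtain $N$ by adding to $C(-2,2)$ finitely many thin tubes in $D\setminus\ol O$, away from the poles, joining those components that lie in the same component of $D\setminus\ol O$. For all small $t$, the map $\varphi_t$ is conformal on $N$ and $\varphi_t(N)\subset D$. By \eqref{jump}, we can fix such a $t\in(0,1/2)$ for which
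\begin{equation}\label{good}
\bigcap\nolimits_{t'>t}\F_{C(-1/2,\,t')}=\F_{C(-1/2,\,t)} .
\end{equation}

Let $X$ be a bounded $\F_{S+}$-measurable variable. For each $n$, it is $P$-almost surely equal to a measurable function $X_n$ of the trace in $C(-1/n,1/n)$. We work with the version $X=\limsup X_n$. Let $\Phi$ be the map that applies $\varphi_t$, with its time-change, to each path. It is a measurable bijection between traces in $C(a,b)$ and traces in $C(a+t,b+t)$, for $-1\le a<b\le 1$.

The variable $X'=\limsup X_n\circ\Phi^{-1}$ is a function of the trace in $C(t-\eps,t+\eps)$ for every $\eps>0$. By \eqref{good}, there is a measurable function $Y'$ of the trace in $C(-1/2,t)$ such that $X'=Y'$ almost surely under $P_D$. The event $\{X'=Y'\}$ depends only on the trace in $\varphi_t(O)$. By the first part of Lemma \ref{ac}, it also holds almost surely under $P_{\varphi_t(N)}$. By conformal invariance, $X=Y'\circ\Phi$ almost surely under $P_N$. This last event depends only on the trace in $O$, so by the second part of Lemma \ref{ac}, it holds almost surely under $P_D$.

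But $Y'\circ\Phi$ is a function of the trace in $C(-1/2-t,0)$, which is a subset of $U$. Thus $X$ is $\F_U$-measurable. The same argument with $-v$ in place of $v$ shows that $X$ is $\F_V$-measurable.
\end{proof}

\subsection{The other intensities}

We now prove Theorem \ref{main}(iii). The idea is to force four strands on each side of $S$ to be wired to each other in a prescribed way. Exchanging two strands on one side then changes the number of loops by an amount that depends on the other side.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
We only use the following consequence of (L) or (S): some component $U_0$ of $U$ and some component $V_0$ of $V$ have four distinct common boundary points $z_1,\dots,z_4$. Let $\G\subset\F_U\cap\F_V$.

Fix balls $\Omega_U\Subset U_0$ and $\Omega_V\Subset V_0$. For small $\delta>0$, choose smooth connected open sets with $\Omega_U\Subset\Omega_U'\Subset U_0$ and $\Omega_V\Subset\Omega_V'\Subset V_0$, whose boundaries meet each of the four balls $B(z_k,\delta)$. We apply Proposition \ref{res} with $\Omega=\Omega_U\cup\Omega_V$ and $\Omega'=\Omega_U'\cup\Omega_V'$.

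Let $\mathcal O$ be the $\sigma$-field generated by the crossings, $p$, the outer bridges and the loops without crossings. Let $I_U$ consist of the inner pairing and the inner bridges in $\Omega'_U$, and define $I_V$ in the same way. The trace in $U$ is determined by $\mathcal O$ and $I_U$, and the trace in $V$ by $\mathcal O$ and $I_V$. By \eqref{law}, the conditional law of $(I_U,I_V)$ given $\mathcal O$ is equivalent to a product measure. Under such a law, a function of $I_U$ that is almost surely equal to a function of $I_V$ is constant. Hence $\G\subset\mathcal O$ up to null sets.

Let $E_U$ be the event that the shell $\Omega_U'\setminus\ol{\Omega_U}$ has exactly four crossings, and that they can be numbered so that the $k$-th one has its endpoint $b_k$ in $B(z_k,\delta)$. In the oriented case, we also require its sign to be $(-1)^k$. Consider the pairings $q_0=\{\{1,2\},\{3,4\}\}$ and $q_1=\{\{1,4\},\{2,3\}\}$. For $i\in\{0,1\}$, set
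$$X_i=\mathbf 1_{E_U}\,\mathbf 1_{\{\text{the inner pairing in }\Omega'_U\text{ is }q_i\}}\prod_{\{k,l\}\in q_i}g_{\Omega'_U}(a_k,a_l)^{-1}.$$
These variables are $\F_U$-measurable. They are bounded because $\Omega_U'$ is connected and $\partial\Omega_U$ is a compact subset of it. Define the $\F_V$-measurable variables $Y_0$ and $Y_1$ in the same way, with the opposite signs.

For a pairing $\pi$ of the eight crossings, let $\ell_{ij}(\pi)$ be the number of loops formed by $\pi$ with $q_i$ in $U$ and $q_j$ in $V$. Let $H$ be bounded and $\G$-measurable. Integrating out the inner bridges in \eqref{law} cancels the Green's functions in $X_iY_j$. Since $H$ is $\mathcal O$-measurable, it follows that $\theta^{-\ell_{ij}(\pi)}E[HX_iY_j\mathbf 1_{\{p=\pi\}}]$ does not depend on $(i,j)$. So there are non-negative $\G$-measurable variables $\zeta_\pi$ such that, for all $i,j$,
\begin{equation}\label{zeta}
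E[X_iY_j|\G]=\sum_\pi\theta^{\ell_{ij}(\pi)}\zeta_\pi .
\end{equation}
Moreover, $E[\zeta_\pi]$ is $1/Z$ times the integral of $\prod_{\{k,l\}\in\pi}g_{D\setminus\ol\Omega}(b_k,b_l)$ against $\xi^{\otimes8}$, over eight crossings with the prescribed endpoints.

Let $\pi_0$ pair the $k$-th crossing in $U$ with the $k$-th crossing in $V$, for each $k$. Then $E[\zeta_{\pi_0}]>0$, because both shells are connected. The set $\Omega$ does not depend on $\delta$. As $\delta\to0$, the function $g_{D\setminus\ol\Omega}$ tends to infinity uniformly on pairs of points in the same ball $B(z_k,\delta)$, and it stays bounded on pairs in different balls. Given $\eps>0$, we can therefore choose $\delta$ so that $\sum_{\pi\ne\pi_0}E[\zeta_\pi]\le\eps E[\zeta_{\pi_0}]$. Then, with positive probability,
$$\zeta_{\pi_0}>0\qquad\text{and}\qquad\sum_{\pi\ne\pi_0}\zeta_\pi\le2\eps\,\zeta_{\pi_0}.$$
We have $\ell_{ij}(\pi_0)=2$ if $i=j$ and $\ell_{ij}(\pi_0)=1$ otherwise, and $1\le\ell_{ij}(\pi)\le4$ for all $\pi$. On the above event, \eqref{zeta} thus gives
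$$\frac{E[X_0Y_0|\G]\;E[X_1Y_1|\G]}{E[X_0Y_1|\G]\;E[X_1Y_0|\G]}=\theta^2+O(\eps),$$
with an implied constant depending only on $\theta$. Conditional independence given $\G$ would make this ratio equal to $1$. As $\eps$ is arbitrary, this forces $\theta=1$.
\end{proof}

\subsection{An interface for which the sharp property fails}

In view of Theorem \ref{one}, one could hope that the sharp Markov property holds at $\theta=1$ for all $U$. This is not the case.

\begin{proposition}\label{counter}
For all $d\ge2$, $D$ and $\theta$, there is an open set $U\Subset D$ such that $U$ and $V$ have the same boundary in $D$, and for which the sharp Markov property fails.
\end{proposition}

We start from two sets at positive distance from each other, and fill the gap with balls that are too small to reveal much.

\begin{proof}
\emph{Two separated sets.} Take concentric balls $U_0\Subset B\Subset D$ and let $V_0=D\setminus\ol B$. Let $K\subset U_0$ and $K'\subset V_0$ be closed balls. The event that no loop meets both $K$ and $D\setminus U_0$ is in $\F_{U_0}$. The event that no loop meets both $K'$ and $D\setminus V_0$ is in $\F_{V_0}$. The two excluded families of loops have finite mass, and their intersection has positive mass. So $\F_{U_0}$ and $\F_{V_0}$ are not independent.

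On the other hand, $\F_{U_0}\cap\F_{V_0}$ is trivial. To see this, condition on the event that no loop meets both $U_0$ and $D\setminus B$, which has positive probability. The traces in $U_0$ and $V_0$ become independent, and the former has the same law as under $P_B$. A function of the trace in $U_0$ that is also $\F_{V_0}$-measurable is therefore constant $P_B$-almost surely. By Lemma \ref{ac}, it is constant $P$-almost surely. Hence $\Pi_{U_0}$ and $\Pi_{V_0}$ do not commute, and we fix a bounded $X$ with $\Pi_{U_0}\Pi_{V_0}X\ne\Pi_{V_0}\Pi_{U_0}X$.

\emph{Adding a small ball.} We claim that if $O$ is open, $x\in D\setminus\ol O$ and $Y$ is bounded, then $H_r:=\Pi_{O\cup B(x,r)}Y-\Pi_OY$ tends to $0$ in $L^2$ as $r\to0$. By density, we may assume that $Y$ depends only on the loops of diameter greater than some $\delta$, with $2\delta<\operatorname{dist}(x,O)$. Let $r<\delta$, and let $Q$ be the law $P$ conditioned on the event that none of these loops meets $B(x,r)$. Then $Q\to P$ in total variation as $r\to0$.

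Under $Q$, the trace in $B(x,r)$ is independent of the pair formed by $Y$ and the trace in $O$. Averaging $H_r$ over the trace in $B(x,r)$ gives a function $H'_r$ of the trace in $O$, bounded by $2\|Y\|_\infty$, and
$$E[H_r^2]=E[(Y-\Pi_OY)H_r]=E_Q[(Y-\Pi_OY)H'_r]+o(1)=E[(Y-\Pi_OY)H_r']+o(1).$$
The last expectation is zero, which proves the claim.

\emph{Filling the gap.} Let $(O_k)_{k\ge1}$ be a countable base of open sets. At step $k$, let $R_k$ be the set $B\setminus\ol{U_0}$ with the closures of all previously placed balls removed. If $O_k$ meets $R_k$, place two balls with disjoint closures contained in $O_k\cap R_k$. Add one of them to $U_{k-1}$ and the other to $V_{k-1}$ to define $U_k$ and $V_k$. Otherwise, add nothing. By the claim, the radii can be chosen so that
$$\|(\Pi_{U_k}-\Pi_{U_{k-1}})Y\|_2+\|(\Pi_{V_k}-\Pi_{V_{k-1}})Y\|_2\le\eps2^{-k}\quad\text{for }Y\in\{X,\Pi_{U_0}X,\Pi_{V_0}X\}.$$

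Let $U=\bigcup_k U_k$. A point of $D$ that lies in no $U_k$ and no $V_k$ belongs to $\ol{R_k}$ for every $k$, so each of its neighbourhoods contains a ball of each type. It follows that $V=\bigcup_k V_k$, and that $U$ and $V$ have the same boundary in $D$. By \eqref{cont}, $\Pi_U\Pi_VX$ is within $2\eps$ of $\Pi_{U_0}\Pi_{V_0}X$ in $L^2$, and $\Pi_V\Pi_UX$ is within $2\eps$ of $\Pi_{V_0}\Pi_{U_0}X$. For small $\eps$, the operators $\Pi_U$ and $\Pi_V$ therefore do not commute.
\end{proof}

\section{Occupation fields of discrete loop-soups}

We end with the discrete setting. The failure of the Markov property for the loops does not by itself imply its failure for the occupation field, and the answer now depends on the geometry of the graph.

Consider a finite connected simple graph, and a transient sub-Markovian matrix $M$ with $M_{xy}>0$ if and only if $x$ and $y$ are neighbours. In the unoriented case, we assume that $M$ is reversible. The loop measure gives to an unrooted oriented loop the product of its transition probabilities divided by $J$, where $J$ is the largest integer such that the loop is a $J$-fold repetition of another one. The soups and the parameter $\theta$ are defined as before. The occupation field $\mathcal N$ counts the jumps along each oriented edge in the oriented case, and along each edge in the unoriented case.

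Let $(F_1,F_2)$ be a partition of the vertices. An edge is \emph{inside} $F_i$ if both of its ends are in $F_i$. We say that $\mathcal N$ is Markovian across $(F_1,F_2)$ if its restrictions to the edges inside $F_1$ and inside $F_2$ are conditionally independent given its values on the remaining edges.

\begin{theorem}\label{disc}
The field $\mathcal N$ is Markovian across $(F_1,F_2)$ if and only if $\theta=1$, or no self-avoiding cycle contains both an edge inside $F_1$ and an edge inside $F_2$.
\end{theorem}

In particular, for $\theta\ne1$, the field is Markovian across all cuts exactly when the graph has no self-avoiding cycle of length four or more. The sufficiency of $\theta=1$ is the result of \cite[Section 3]{W} (see \cite{LJ2} for general conductances), and the case of trees also follows from the formula of \cite{LZ}.

\begin{proof}
Recall that $\alpha=c/2$ in the unoriented case. Let $s$ be a matrix of variables indexed by the oriented edges, taken symmetric in the unoriented case. The probability that $\mathcal N=k$ is proportional to $w(k)\prod_eM_e^{k_e}$, where
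$$\sum_kw(k)s^k=\det(I-s)^{-\alpha},$$
and where $M_e=(M_{xy}M_{yx})^{1/2}$ for an unoriented edge $e=\{x,y\}$; see \cite{LJ1}. Equivalently, $w(k)$ is a sum over the collections of oriented loops with occupation field $k$, in which a loop occurring $u$ times contributes a factor $(\alpha/J)^u/u!$.

\emph{Sufficiency of the cycle condition.} Suppose that the graph is the union of two subgraphs $\Gamma'$ and $\Gamma''$ that share only one vertex $x$. Then $\det(I-s)$ is the product of the determinants for $\Gamma'\setminus\{x\}$ and $\Gamma''\setminus\{x\}$ with $1-r'-r''$, where $r'$ and $r''$ are the generating functions of the excursions from $x$ in $\Gamma'$ and $\Gamma''$. With $(\alpha)_a=\Gamma(\alpha+a)/\Gamma(\alpha)$, we have
$$(1-r'-r'')^{-\alpha}=\sum_{a,b\ge0}(\alpha)_{a+b}\frac{(r')^a(r'')^b}{a!\,b!}.$$
Comparing this with the same expansion for $\Gamma'$ and $\Gamma''$ separately gives
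$$w(k)=w_{\Gamma'}(k)\,w_{\Gamma''}(k)\,\frac{(\alpha)_{a+b}}{(\alpha)_a(\alpha)_b},$$
where $2a$ and $2b$ are the numbers of jumps of $k$ along the edges of $\Gamma'$ and $\Gamma''$ adjacent to $x$.

By induction, $w$ is a product of one factor for each block (maximal subgraph without a cut vertex) and one factor for each vertex. Each factor depends only on the edges of that block, or on the edges adjacent to that vertex. Any two distinct edges of a block lie on a common self-avoiding cycle. Under the cycle condition, no factor therefore involves both an edge inside $F_1$ and an edge inside $F_2$, and the Markov property follows.

\emph{Necessity.} Suppose that a self-avoiding cycle of length $n$ contains edges $e_1$ inside $F_1$ and $e_2$ inside $F_2$. These edges share no vertex, so $n\ge4$. Let $k^{11}$ vanish off the cycle and have one jump in each direction (two jumps in the unoriented case) on each edge of the cycle. Obtain $k^{01}$, $k^{10}$ and $k^{00}$ from it by emptying $e_1$, $e_2$, or both. The Markov property implies
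\begin{equation}\label{ratio}
w(k^{00})\,w(k^{11})=w(k^{01})\,w(k^{10}).
\end{equation}

On a path of $m$ such edges, a collection of loops is specified by the set of interior vertices at which the loops turn back. So the weight of the path is $\alpha(1+\alpha)^{m-1}$. This gives
$$w(k^{00})=\alpha^2(1+\alpha)^{n-4},\qquad w(k^{01})=w(k^{10})=\alpha(1+\alpha)^{n-2},$$
and \eqref{ratio} becomes $w(k^{11})=(1+\alpha)^n$.

On the full cycle, $j\ge1$ turning vertices produce $j$ loops, while the absence of turning vertices produces two loops with opposite orientations. In the oriented case, we thus have
$$w(k^{11})=(1+\alpha)^n+\alpha^2-1,$$
and \eqref{ratio} forces $\alpha=1$. In the unoriented case, all jumps may also go in the same direction. For each of the two directions, they form either one loop that goes around twice, with weight $\alpha/2$, or two copies of the simple loop, with weight $\alpha^2/2$. Hence
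$$w(k^{11})=(1+\alpha)^n+(2\alpha-1)(\alpha+1),$$
and \eqref{ratio} forces $c=2\alpha=1$.
\end{proof}

\end{document}
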